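\documentclass{amsart}
\usepackage{a4wide,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}

\numberwithin{equation}{section}

\title[Long orbits of rational discretized rotations]{Long orbits and the absence of self inducing structures for rational discretized rotations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We study the integer sequences with $0\le a_{k-1}+\lambda a_k+a_{k+1}<1$, where $\lambda=-2\cos(\theta\pi)$ is irrational and $\theta$ is rational. For every such $\lambda$, we show that the initial values with period length at least $t$ have lower density at least $c/t$, and that round-off errors spread at least diffusively in logarithmic mean. If $\lambda$ has degree three or more, we prove that the associated piecewise affine map has no self inducing structure of the kind which exists in all quadratic cases, even if fractal domains are allowed.
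\end{abstract}

\maketitle

\section{introduction}

Rounding a planar rotation to the integer lattice in an invertible way gives a permutation of $\mathbb Z^2$ whose orbits are easy to compute and hard to understand. Such permutations model round-off in Hamiltonian systems \cite{V94,LHV,LV98,LV}, occur on the boundary of the parameter region of shift radix systems \cite{ABPT}, and are closely tied to piecewise isometries \cite{AKT,KLV}. The central problem about them is the following.

\begin{conjecture}\cite{ABPT,V}\label{cj}
Let $|\lambda|<2$. If integers $a_k$, $k\in\mathbb Z$, satisfy
\begin{equation}\label{rec}
0\le a_{k-1}+\lambda a_k+a_{k+1}<1
\end{equation}
for all $k$, then they form a periodic sequence.
\end{conjecture}

Equivalently, all orbits of $F(x,y)=(y,-x-\lfloor\lambda y\rfloor)$ on $\mathbb Z^2$ are finite. This map is a rounded version of $A(x,y)=(y,-x-\lambda y)$, which is conjugate to the rotation by $\theta\pi$ if $-\lambda=2\cos(\theta\pi)$. We write $\pi(z)$ for the period length of $z$ under $F$, with $\pi(z)=\infty$ for an infinite orbit.

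Let us recall what is known. The values $\lambda=0,\pm1$ are trivial. There are eight values for which $\theta$ is rational and $\lambda$ is quadratic. Lowenstein, Hatjispyros and Vivaldi \cite{LHV} proved the conjecture for one of them, Kouptsov, Lowenstein and Vivaldi \cite{KLV} treated almost all initial values for all eight, and Akiyama, Brunotte, Peth\H{o} and Steiner \cite{ABPS} settled these eight cases completely. The conjecture is open for every other $\lambda$. Akiyama and Peth\H{o} \cite{AP} showed that there are always infinitely many periodic orbits. For a dense set of rational $\lambda$, the round-off errors obey a central limit theorem \cite{VV}.

This paper is about rational $\theta$, with $\lambda$ of arbitrary degree $d\ge2$. Then $F$ embeds into a piecewise affine map $T$ on $[0,1)^{2d-2}$, see \cite{LHV,LV}. For $d=2$, our knowledge of the long orbits comes from a self inducing structure: the first return map of $T$ on a suitable domain is reproduced on a copy of this domain scaled by a unit. It is suggested in \cite{ABPS} that the same method might prove the conjecture for $d\ge3$ if such a structure could be found. Other piecewise rotations over cubic fields do have one \cite{GP,LKV}. On the other hand, the computations of Lowenstein and Vivaldi \cite{LV} for rotations of order $7$ indicate that the hierarchy of orbits seen for $d=2$ disappears. For $d\ge3$ it seems to have been unknown even whether $\pi(z)$ is unbounded, as is expected in \cite{AP}.

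We prove three results. First, for every $d\ge2$, the points with $\pi(z)\ge t$ have lower density at least $c/t$, so the mean period length is infinite (Theorem~\ref{thmtail}). Second, let $\mu(t)$ be the mean over $z\in\mathbb Z^2$ of $\max_{0\le n\le t}|F^nz-A^nz|^2$, let $\alpha_j$ be the partial quotients of $\lambda$, and let $q_j$ be the denominators of its convergents. Then, for large $n$,
$$
\sum_{t\le n}\frac{\mu(t)}{t^2}\ \ge\ c\Big(\log n+\sum_{j\ge1,\ q_j^3\le n}\alpha_j\Big)
$$
(Theorem~\ref{thmtransport}). Thus round-off errors spread at least diffusively in logarithmic mean, and $\mu(t)/t$ is unbounded unless the partial quotients of $\lambda$ are bounded on average. Diffusive growth was established for a golden mean case in \cite{LV98}, by means of the self inducing structure. Third, for $d\ge3$ the map $T$ has no self inducing structure of the type used in \cite{ABPS}, even with arbitrary measurable domains. If the domains are polyhedral, then schemes with several scaling maps are excluded as well (Theorem~\ref{thmnoself}). This confirms the observation of \cite{LV} in a precise form, in every degree $d\ge3$.

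We do not prove or disprove Conjecture~\ref{cj} for any new $\lambda$. Our results show that a proof for $d\ge3$ must deal with orbits of every size, and that it cannot be obtained by extending the known method.

All three theorems come from one idea. In a frame which rotates with $A$, the orbits are paths with bounded steps. A small shift of the interval in (\ref{rec}) changes these paths only along a sparse family of lines, and each of the lines changes the net flux across a transversal segment by exactly $\pm1$. Short cycles cannot account for this change. Hence there are long paths on every scale, and they are more sensitive to the shift than a self inducing structure in degree $d\ge3$ permits. Our flux is a lattice relative of the dynamic Hadwiger invariants with which Belyi, Kanel-Belov, Rukhovich and Timorin \cite{BKRT} found aperiodic points of outer billiards on regular polygons. A bound of order $1/r$ for reaching distance $r$ was obtained for the Lorentz mirror model by Kozma and Sidoravicius \cite{KS}, using parity. The principle that a jump of a quantized flux forces transport is familiar from the quantum Hall effect \cite{GKS}.

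In Section~\ref{sectT} we define $T$ and the rotating frame. Section~\ref{sectmethod} contains the flux estimates. They are applied to period lengths and round-off errors in Section~\ref{sectlong} and to self inducing structures in Section~\ref{sectself}. We end by showing that periodicity can always be destroyed by an arbitrarily small periodic shift of the interval in (\ref{rec}).

\section{The map $T$ in arbitrary degree}\label{sectT}

From now on, $\theta$ is rational and $\lambda$ is irrational, hence an algebraic integer of degree $d\ge2$. The constants implied by $O$, $\ll$ and $\gg$ depend only on $\lambda$, unless stated otherwise.

Let $N$ be the order of $A$. We give $\mathbb R^2$ the Euclidean norm
$$
|(x,y)|^2=\frac{x^2+\lambda xy+y^2}{1-\lambda^2/4},
$$
for which $A$ is a rotation by $\theta\pi$. The vectors $\mathbf e_1=(-\lambda/2,1)$ and $\mathbf e_2=(1,0)$ are orthogonal, and $|\mathbf e_1|=1$. We regard $\mathbf e_1$ as horizontal and $\mathbf e_2$ as pointing upwards, and we put $C_0=N|\mathbf e_2|$. For $k\in\mathbb Z/N\mathbb Z$, let $\ell_k(p)$ be the second coordinate of $A^kp$. This linear form has norm $1$, and $\ell_k(\mathbf e_1)=\cos(k\theta\pi)$. It is proportional to $\ell_0$ only for $k=0$ and $k=N/2$. Statements about $N/2$ are to be ignored when $N$ is odd.

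Write $\lambda^d=c_0+c_1\lambda+\cdots+c_{d-1}\lambda^{d-1}$ with $c_i\in\mathbb Z$, and define a linear map $M$ on $\mathbb R^{d-1}$ by
$$
(Mu)_j=u_{j+1}-\lambda^ju_1\quad(1\le j<d),\qquad\mbox{where } u_d=c_1u_1+\cdots+c_{d-1}u_{d-1}.
$$
This is the map induced by the companion matrix of $\lambda$ on $\mathbb R^d/\mathbb R(1,\lambda,\ldots,\lambda^{d-1})$. Its eigenvalues are therefore the $d-1$ conjugates of $\lambda$ other than $\lambda$. Let $X=[0,1)^{2d-2}$ and
$$
B(u,u')=(u',-u-Mu'),\qquad T:X\to X,\quad T(\xi)=\{B\xi\},
$$
with fractional parts taken in each coordinate. Then $T$ is a bijection which preserves the Lebesgue measure $m$. For $d=2$ it is the map studied in \cite{ABPS}.

For $w=(u,u')\in\mathbb R^{2d-2}$, set $\eta_0(w)=u'_1$ and $\eta_k(w)=\eta_0(B^kw)$. The eigenvalues of $B$ are simple, and they are the primitive $N$-th roots of unity other than $\exp(\pm\theta\pi i)$. Hence $B$ has order $N$, the form $\eta_k$ is proportional to $\eta_0$ only for $k\in\{0,N/2\}$, and
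\begin{equation}\label{eqeta}
\sum_{k=0}^{N-1}\eta_k(w)A^{-k}=0,\qquad \sum_{k=0}^{N-1}\eta_k(w)\cos(k\theta\pi)=0,\qquad \eta_{k+N/2}=-\eta_k.
\end{equation}
We call $w$ \emph{small} if $|\eta_k(w)|\le1$ for all $k$.

Let $\Gamma_1=\mathbb Z^{d-1}+\mathbb Z(\lambda,\ldots,\lambda^{d-1})$. For $u\in\Gamma_1$, denote by $u^\flat\in\mathbb Z$ the (unique) coefficient of $(\lambda,\ldots,\lambda^{d-1})$. The definition of $M$ gives $M\Gamma_1\subseteq\Gamma_1$ and
\begin{equation}\label{eqflat}
(Mu)^\flat=\lambda u^\flat-u_1.
\end{equation}
Put $\Gamma=\Gamma_1\times\Gamma_1$ and $(u,u')^\flat=(u^\flat,u'^\flat)$. Then $B\Gamma=\Gamma$ and $\eta_k(\Gamma)=\mathbb Z+\lambda\mathbb Z$.

Now we introduce the rotating frame. The elements $v=(k,z)$ of $\mathbb Z/N\mathbb Z\times\mathbb Z^2$ are called \emph{vertices}. We place $v$ at the point $\bar v=A^{-k}z$, and all geometric statements about vertices refer to these positions. For $w\in\mathbb R^{2d-2}$, define a permutation of the vertices by
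$$
\Phi_w\big(k,(x,y)\big)=\big(k+1,\,(y,\,-x-\lfloor\lambda y+\eta_k(w)\rfloor)\big).
$$
Thus $\Phi_0(k,z)=(k+1,Fz)$. Let $P_w(k,z)$ be the unique point of $X$ of the form $B^kw+\gamma$ with $\gamma\in\Gamma$ and $\gamma^\flat=z$. For fixed $w$ and $k$, this point determines $z$. Finally, define $E_n(\xi)$ for $\xi\in X$, $n\in\mathbb Z$, by
$$
E_0(\xi)=0,\qquad E_{n+1}(\xi)=E_n(\xi)-\eta_0(T^n\xi)A^{-n}\mathbf e_2,
$$
so that $E_{i+j}(\xi)=E_i(\xi)+A^{-i}E_j(T^i\xi)$.

\begin{lemma}\label{lemconj}
We have $TP_w=P_w\Phi_w$. For every vertex $v$ and every $n\in\mathbb Z$, the distance from $v$ to $\Phi_w^nv$ differs from $|E_n(P_wv)|$ by at most $C_0\max_k|\eta_k(w)|$, and the two are equal if $N$ divides $n$. If $w$ is small, then $\Phi_w$ moves each vertex by at most $C_0$.
\end{lemma}

\begin{proof}
Let $v=(k,(x,y))$, $P_wv=B^kw+\gamma$ and $\eta=\eta_k(w)$. Then $\eta_0(P_wv)=\{\lambda y+\eta\}$, hence $\eta_0(\gamma)=\lambda y-\lfloor\lambda y+\eta\rfloor$. By (\ref{eqflat}), $(B\gamma)^\flat=(y,-x-\lfloor\lambda y+\eta\rfloor)$, which is the first claim. Since $A^{-1}(0,1)=-\mathbf e_2$, we have
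$$
\overline{\Phi_wv}-\bar v=\big(\eta_k(w)-\eta_0(P_wv)\big)A^{-k}\mathbf e_2.
$$
This bounds the steps. Summing along the orbit and using (\ref{eqeta}) gives the remaining claim.
\end{proof}

Taking $w=0$, and then $w=\xi$ and $v=(0,0)$, we obtain
\begin{equation}\label{eqerror}
|F^nz-A^nz|=\big|E_n(P_0(0,z))\big|,\qquad \big|(T^n\xi-B^n\xi)^\flat\big|=|E_n(\xi)|+O(1).
\end{equation}
The numbers $1,\lambda,\ldots,\lambda^{d-1}$ are linearly independent over $\mathbb Q$, so Weyl's criterion gives
\begin{equation}\label{eqweyl}
\lim_{R\to\infty}\frac1{\#\{z\in\mathbb Z^2:|z|\le R\}}\sum_{|z|\le R}\varphi(P_w(k,z))=\int_X\varphi\,dm
\end{equation}
for all $w$, all $k$ and all Riemann integrable $\varphi$. If $\varphi$ is only bounded and measurable, then (\ref{eqweyl}) holds for almost all $w$, by the ergodic theorem for $\mathbb Z^2$-actions.

For $t\ge0$ and $r\ge1$, set
$$
E_t^*(\xi)=\max_{0\le n\le t}|E_n(\xi)|,\qquad t_r(\xi)=\min\{|n|:\ n\in\mathbb Z,\ |E_n(\xi)|\ge r\},\qquad b(r)=r^2\int_X\frac{dm}{t_r},
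$$
where $\min\emptyset=\infty$. We will use $b(r)$ to bound the mean number of paths crossing a square whose side is of order $r$.

\begin{lemma}\label{lemtr}
Let $r\ge1$ and $\xi\in X$.
\begin{enumerate}
\item We have $t_r(\xi)\ge r/C_0$.
\item If $T^n\xi=\xi$, then $j\mapsto E_j(\xi)$ has period $Nn$.
\item If $0\le n<t_r(\xi)<\infty$, then $n\ll(E_n^*(\xi)+1)^2$. In particular, $t_r(\xi)\ll r^2$ or $t_r(\xi)=\infty$.
\item For every integer $t\ge1$, we have $m(t_r\le t)\le2m(E_t^*\ge r/2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) holds since $|E_n|\le C_0|n|$. If $\Phi_\xi^{n'}$ fixes the vertex $(0,0)$, then $N$ divides $n'$, $T^{n'}\xi=\xi$ and $E_{n'}(\xi)=0$, so $j\mapsto E_j(\xi)$ has period $n'$. With $n'=Nn$, this proves (2). In the situation of (3), it shows that the vertices $\Phi_\xi^j(0,0)$, $0\le j\le n$, are distinct. They lie in a disk of radius $E_n^*(\xi)+O(1)$, and (3) follows. For (4), note that $|E_{-n}(\xi)|\ge r$ with $0\le n\le t$ implies $E_t^*(T^{-t}\xi)\ge r/2$.
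\end{proof}

By (3), the function $1/t_r$ takes finitely many values, on semialgebraic sets. Hence it is Riemann integrable, as is $(E_t^*)^2$.

\section{Description of the method}\label{sectmethod}

We compare $\Phi=\Phi_w$ with $\Phi'=\Phi_{w+\omega}$, where $w$ and $w+\omega$ are small and the numbers $\delta_k=\eta_k(\omega)$ satisfy $|\delta_k|<1$. For $a\in\mathbb Z$, the \emph{row} $(k,a)$ consists of the vertices $(k,(x,a))$, $x\in\mathbb Z$. It lies on the line $\ell_k=a$. Let
$$
f_k(a)=\lfloor\lambda a+\eta_k(w)+\delta_k\rfloor-\lfloor\lambda a+\eta_k(w)\rfloor\in\{0,\operatorname{sgn}\delta_k\}.
$$
We say that the row and its line are \emph{switched} if $f_k(a)\ne0$. Then $\Phi'=\Phi S$, where $S$ translates each row by $x\mapsto x+f_k(a)$.

Fix a constant $\rho_0\ge40C_0$ which exceeds $2C_0/|\cos(k\theta\pi)|$ for all $k$ with $\cos(k\theta\pi)\ne0$. Let $\rho_0\le\rho\le H\le L$, where $\rho$ and $H$ are powers of $2$. For $p\in\mathbb R^2$, put $p'=p+L\mathbf e_1$, and let $Q$ be the rectangle of width $L$ and height $2H$ which has the segment $[p,p']$ as its middle line. We call $p$ \emph{good} if all switched lines have distance greater than $\rho$ from $p$ and from $p'$. Let $\psi(v)=1$ if $v$ lies higher than $p$, and $\psi(v)=0$ otherwise. The \emph{flux} of $\Phi$ is
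$$
J(\Phi)=\sum_{v\in Q}\big(\psi(\Phi v)-\psi(v)\big).
$$
Only vertices within distance $C_0$ of $[p,p']$ contribute to this sum. Finally, let
$$
Z(p)=\sum_{k=0}^{N-1}Z_k(p),\qquad Z_k(p)=\operatorname{sgn}\big(\cos(k\theta\pi)\big)\sum_af_k(a),
$$
where $a$ runs through the integers strictly between $\ell_k(p)$ and $\ell_k(p')$.

\begin{lemma}\label{lemflux}
If $p$ is good, then $J(\Phi')-J(\Phi)=Z(p)$.
\end{lemma}

\begin{proof}
We have $J(\Phi')-J(\Phi)=\sum_{v\in Q}\big(\psi(\Phi Sv)-\psi(\Phi v)\big)$. The term of $v$ vanishes unless $v$ is in a switched row and within distance $2C_0$ of the horizontal line through $p$. A switched line which does not separate $p$ from $p'$ has distance greater than $\rho$ from $[p,p']$, so its row contributes nothing.

Let the line of a switched row $(k,a)$ separate $p$ from $p'$. It has direction $A^{-k}\mathbf e_2$, and this vector has the vertical component $|\mathbf e_2|\cos(k\theta\pi)$. The line meets $[p,p']$ at distance greater than $\rho$ from both ends. By the choice of $\rho_0$, all vertices of the row with a nonzero term lie in $Q$. We may therefore sum over the whole row. The sum telescopes to $1$ if $S$ moves the row upwards and to $-1$ otherwise, that is, to $f_k(a)\operatorname{sgn}(\cos(k\theta\pi))$.
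\end{proof}

For a bounded measurable function $g$ on $\mathbb R^2$, denote by $\langle g\rangle$ the upper limit of its averages over the disks $|p|\le R$ as $R\to\infty$. Let $\chi$ be the indicator function of the good points. The next lemma says that a change of the flux needs long paths.

\begin{lemma}\label{lemupper}
With $r$ running through powers of $2$, we have
$$
\langle\chi|Z|\rangle\ll\sum_{\rho\le r<H}b(r/16)+\frac LH\,b(H/16).
$$
\end{lemma}

\begin{proof}
Let $p$ be good. The vertices in $Q$ split into cycles of $\Phi$ and maximal arcs $v_0,\Phi v_0,\ldots,\Phi^nv_0$. A cycle contributes $0$ to $J(\Phi)$, and an arc contributes $\psi(\Phi^{n+1}v_0)-\psi(v_0)\in\{0,\pm1\}$. The maps $\Phi$ and $\Phi'$ agree within distance $\rho$ of $p$ and of $p'$. Hence the maximal arcs contained in the disk of radius $\rho/2$ about $p$, or about $p'$, are the same for both maps and give the same contributions. Call any other arc with a nonzero contribution \emph{essential}. By Lemma~\ref{lemflux}, $|Z(p)|$ is at most the total number of essential arcs of $\Phi$ and $\Phi'$. We count those of $\Phi$; the count for $\Phi'$ is identical.

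An essential arc contains a vertex $v$ within distance $C_0$ of $[p,p']$. Let $s$ be the distance from $v$ to the nearer of $p,p'$, and let $r$ be the largest power of $2$ with $r\le\max(\rho,\min(s,H))$. The first vertex of the arc is within distance $C_0$ of the complement of $Q$, so its distance from $v$ is at least $\min(s,H)-2C_0$. If $s\le\rho/4$, then the arc, being essential, has a vertex at distance at least $\rho/4$ from $v$. In all cases it has a vertex at distance at least $r/4-2C_0\ge r/5$ from $v$.

Follow the arc from $v$ towards this vertex, and stop as soon as the distance from $v$ is at least $r/5$. This gives a subarc with $n$ steps, say, which stays within distance $r$ of $v$. Each of its vertices $v'$ has distance at least $r/10$ from one of its two ends. Since $r/10-C_0\ge r/16$, Lemma~\ref{lemconj} gives $t_{r/16}(P_wv')\le n$. The sum of $1/t_{r/16}(P_wv')$ over the subarc is therefore at least $1$.

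If $r<H$, then $s<2r$, and the subarc lies in the union $W_r$ of the disks of radius $3r$ about $p$ and $p'$. If $r=H$, it lies in $W_H=Q$. Distinct arcs are disjoint, so the number of essential arcs is at most
$$
\sum_{\rho\le r\le H}\ \sum_{v'\in W_r}\frac1{t_{r/16}(P_wv')}.
$$
By (\ref{eqweyl}), the mean over $p$ of the inner sum is $\ll\operatorname{area}(W_r)\,b(r/16)/r^2$. The area is $O(r^2)$ for $r<H$ and $2LH$ for $r=H$.
\end{proof}

Now we choose $\omega$ and $L$ in such a way that $Z$ is often large. Fix $\omega_0$ with $\eta_0(\omega_0)=1=\max_k|\eta_k(\omega_0)|$. Such a vector is obtained from any vector outside $\ker\eta_0$ by applying a power of $B$ and scaling. Given $\rho$, let $q,q^+$ be the consecutive denominators of convergents of $\lambda$ with $q\le160N^2\rho<q^+$, and set
\begin{equation}\label{eqchoice}
\delta=\frac1{1280N^2\rho},\qquad\omega=\delta\omega_0,\qquad L=\frac{q^+}8.
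\end{equation}
Then $q\delta\le1/8<q^+\delta$ and $L>\rho$. Writing $\|\cdot\|$ for the distance to the nearest integer, we use the classical inequalities (see \cite{Kh})
\begin{equation}\label{eqcf}
\|q\lambda\|<\frac1{q^+},\qquad\|n\lambda\|>\frac1{2q^+}\quad\mbox{for }0<n<q^+.
\end{equation}

\begin{lemma}\label{lemlower}
Let $\omega$ and $L$ be as in \textup{(\ref{eqchoice})}, and let $|\eta_k(w)|\le1/2$ for all $k$. Then $|Z(p)|\le80N\delta L$ for all $p$, and $\langle\chi|Z|\rangle\ge\delta L/2$. In particular, the good points $p$ with $Z(p)\ne0$ have upper density at least $1/(160N)$.
\end{lemma}

\begin{proof}
The row $(k,a)$ is switched if and only if $\lambda a\bmod1$ lies in a certain arc of length $|\delta_k|\le\delta$. By (\ref{eqcf}), an interval of length at most $L$ contains at most $2\delta q^++1\le10\delta q^+=80\delta L$ such integers $a$. This proves the bound on $|Z|$.

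The averages of $f_k$ over long intervals tend to $\delta_k$, uniformly in the position of the interval. Hence $Z_k$ is a function of $\ell_k(p)$ with uniform mean $\delta_kL\cos(k\theta\pi)$. By (\ref{eqeta}), these $N$ means add up to $0$.

Let $\mathcal E$ be the set of those $p$ for which none of the rows $(0,\lceil\ell_0(p)\rceil+n)$, $0\le n\le L$, is switched. Write $n=i+jq$ with $0\le i<q$ and $0\le j\le L/q$. Since $j\|q\lambda\|\le1/(8q)$, the values of $\lambda\lceil\ell_0(p)\rceil\bmod1$ for which $p\notin\mathcal E$ are covered by $q$ arcs of length $\delta+1/(8q)$. Their total length is at most $1/4$. Thus the indicator function $1_{\mathcal E}$ is a function of $\ell_0(p)$ with a uniform mean $\kappa\ge3/4$.

On $\mathcal E$ we have $Z_0=0$. If $N$ is even, then $\ell_{N/2}=-\ell_0$, and (\ref{eqeta}) gives $f_{N/2}(-a)=-f_0(a)$ for all but at most two integers $a$. So $Z_{N/2}=Z_0$ outside a set of density zero. For $k\notin\{0,N/2\}$, the forms $\ell_0$ and $\ell_k$ are coordinates on the plane, and therefore the mean of $1_{\mathcal E}Z_k$ is the product of the two means. It follows that $1_{\mathcal E}Z$ has the mean
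$$
\kappa\sum_{k\notin\{0,N/2\}}\delta_kL\cos(k\theta\pi),
$$
which equals $-\kappa\delta L$ for odd $N$ and $-2\kappa\delta L$ for even $N$. Hence $\langle|Z|\rangle\ge3\delta L/4$.

The points within distance $\rho$ of the line of a switched row $(k,a)$, for a given $k$, have upper density at most $2\rho\delta$. So $\langle1-\chi\rangle\le4N\rho\delta=1/(320N)$ and $\langle(1-\chi)|Z|\rangle\le\delta L/4$. The lemma follows.
\end{proof}

Together, the last two lemmas give long paths on every scale.

\begin{proposition}\label{propcross}
We have $b(r)\gg1$ for all $r\ge1$. Moreover, for $R\ge2$ and with $r$ running through powers of $2$,
$$
\sum_{1\le r\le R}b(r)\gg\log R+\sum_{j\ge1,\ q_j\le R}\alpha_j.
$$
\end{proposition}

\begin{proof}
Lemmas~\ref{lemupper} and~\ref{lemlower}, with $w=0$, show that
\begin{equation}\label{eqmain}
\frac L\rho\ll\sum_{\rho\le r<H}b(r/16)+\frac LH\,b(H/16).
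\end{equation}
For $H=\rho$, we get $b(\rho/16)\gg1$ for all large powers $\rho$ of $2$. As $t_r$ is nondecreasing in $r$, this implies $b(r)\gg1$ for all $r\ge1$, and it accounts for the term $\log R$.

Let $j$ be large and $\alpha_{j+1}\ge2$. Take the least power $\rho$ of $2$ with $160N^2\rho\ge q_j$. Then $160N^2\rho<2q_j\le q_{j+1}$, so $q=q_j$, $q^+=q_{j+1}$ and $L/\rho\gg\alpha_{j+1}$. Let $H$ be the largest power of $2$ not exceeding $L$. Now (\ref{eqmain}) gives
$$
\alpha_{j+1}\ll\sum_{q_j/(2560N^2)\le r\le q_{j+1}}b(r).
$$
This also holds if $\alpha_{j+1}=1$, by the first part. Since $q_{j+2}\ge2q_j$, each $r$ occurs in $O(1)$ of these sums. Summation over $j$ completes the proof.
\end{proof}

\section{The case $d\ge2$: period lengths and round-off errors}\label{sectlong}

\begin{theorem}\label{thmtail}
Let $\theta$ be rational and $\lambda$ irrational. There is a constant $c>0$ such that, for all $t\ge1$, each of the sets
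$$
\Big\{z\in\mathbb Z^2:\ \sup_{n\in\mathbb Z}|F^nz-A^nz|\ge t\Big\},\qquad\{z\in\mathbb Z^2:\ \pi(z)\ge t\}
$$
has lower density at least $c/t$. In particular, the mean of $\pi(z)$ over $|z|\le R$ tends to infinity with $R$.
\end{theorem}

\begin{proof}
By Proposition~\ref{propcross} and Lemma~\ref{lemtr}\,(1), we have $1\ll b(r)\le C_0r\,m(t_r<\infty)$. In view of (\ref{eqerror}) and (\ref{eqweyl}), this is the claim about the first set. By Lemma~\ref{lemtr}\,(2), we have $|F^nz-A^nz|\le C_0N\pi(z)$ for all $n$, which gives the claim about the second set. The last statement follows since $\sum1/t$ diverges.
\end{proof}

\noindent{\em Remarks.}
\begin{itemize}
\item If $\theta$ is irrational, then only finitely many orbits have a given period length, see \cite{V94,AP}. So $\pi(z)$ is bounded on $\mathbb Z^2$ if and only if $\lambda\in\{0,\pm1\}$.
\item The theorem allows $\pi(z)=\infty$. It shows that there are periodic orbits of arbitrarily large period length, unless Conjecture~\ref{cj} fails on a set of positive lower density.
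\end{itemize}

\medskip
We turn to the speed at which the errors grow. By (\ref{eqerror}) and (\ref{eqweyl}), the means over $z\in\mathbb Z^2$ of $\max_{0\le n\le t}|F^nz-A^nz|^2$ and of $|F^tz-A^tz|^2$ exist. They are
$$
\mu(t)=\int_X(E_t^*)^2\,dm\qquad\mbox{and}\qquad\mu_0(t)=\int_X|E_t|^2\,dm.
$$

\begin{theorem}\label{thmtransport}
Let $\theta$ be rational and $\lambda$ irrational. For all large $n$, we have
\begin{equation}\label{eqtransport}
\sum_{t=1}^n\frac{\mu(t)}{t^2}\gg\log n+\sum_{j\ge1,\ q_j^3\le n}\alpha_j.
\end{equation}
Hence $\limsup_{t\to\infty}\mu(t)/t>0$, and this upper limit is infinite unless $\alpha_1+\cdots+\alpha_j=O(j)$. Furthermore, $\mu(t)\gg t^{2/3}$ for all large $t$, and $\sum_{i\ge0}\big(\mu_0(2^i)/2^i\big)^{1/2}=\infty$.
\end{theorem}

\begin{proof}
Let $r\le n^{1/3}$. By Lemma~\ref{lemtr}\,(3), we have $t_r\le n/2$ wherever $t_r$ is finite, and there $1/t_r\le4\sum_{t=t_r}^nt^{-2}$. With Lemma~\ref{lemtr}\,(4), we obtain
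$$
b(r)\le8\sum_{t=1}^n\frac{r^2\,m(E_t^*\ge r/2)}{t^2}.
$$
The sum of $r^2m(E_t^*\ge r/2)$ over all powers $r$ of $2$ is $O(\mu(t))$. So (\ref{eqtransport}) follows from Proposition~\ref{propcross} with $R=n^{1/3}$.

Clearly (\ref{eqtransport}) excludes $\mu(t)=o(t)$. If $\mu(t)=O(t)$, then $n=q_j^3$ gives
$$
\alpha_1+\cdots+\alpha_j\le C\log q_j\le C\sum_{i=1}^j\log(\alpha_i+1)
$$
for some $C$ and all large $j$. Since $C\log(\alpha+1)\le\alpha/2+O(1)$, this implies $\alpha_1+\cdots+\alpha_j=O(j)$.

Next, let $t$ be large and $r=t^{2/3}$. Lemma~\ref{lemtr} and Chebyshev's inequality give
$$
\frac1{r^2}\ll\int_X\frac{dm}{t_r}\le\frac{C_0}r\,m(t_r\le t)+\frac1t\,m(t<t_r<\infty)\ll\frac{\mu(t)}{r^3}+\frac{\mu(t)}{t^2},
$$
that is, $\mu(t)\gg t^{2/3}$.

Finally, splitting $[0,n)$ according to the binary expansion of $n\le t$ shows that, for every $i_0\ge0$,
$$
E_t^*\le C_02^{i_0}+\sum_{i\ge i_0,\ 2^i\le t}\ \max_{0\le j\le t/2^i-1}\big|E_{2^i}\circ T^{j2^i}\big|.
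$$
Bounding the square of each maximum by the sum of the squares, we get
$$
\mu(t)^{1/2}\le C_02^{i_0}+t^{1/2}\sum_{i\ge i_0}\big(\mu_0(2^i)/2^i\big)^{1/2}.
$$
If the series converged, then we would have $\mu(t)=o(t)$.
\end{proof}

\noindent{\em Remarks.}
\begin{itemize}
\item In particular, $\mu_0(t)=O(t^s)$ is false for every $s<1$. The exponent $1$ cannot be raised in general, since the diffusion coefficient is bounded in the golden mean case treated in \cite{LV98}.
\item For almost all real numbers, the mean of the first $j$ partial quotients is unbounded \cite{Kh}. If algebraic numbers of degree $d\ge3$ share this property, as is generally expected but not known, then $\mu(t)/t$ is unbounded for all rational rotations with $d\ge3$.
\end{itemize}

\section{The case $d\ge3$: self inducing structures}\label{sectself}

We first say what we mean by a self inducing structure. Null sets are neglected in all definitions of this section. Take a finite directed graph in which some nodes are declared initial. Attach to each node $i$ a set $\mathcal D_i\subseteq X$, partitioned into finitely many measurable sets of positive measure, called \emph{atoms}. Let $\hat T_i$ be the first return map of $T$ on $\mathcal D_i$. Attach to each arrow $e$ from $i$ to $i'$ an invertible affine map $U_e$ with $U_e(\mathcal D_{i'})\subseteq\mathcal D_i$. We require that the linear parts $\Lambda_e$ of these maps contract a common norm and satisfy $\Lambda_e\Gamma\subseteq\Gamma$. These data form a \emph{self inducing structure} if the following conditions hold.
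\begin{enumerate}
\item[(a)] The return time $\tau$ to $\mathcal D_i$ is bounded. On each atom, $\tau\bmod N$ and $T^\tau\xi-B^\tau\xi$ are constant.
\item[(b)] For an arrow $e$ from $i$ to $i'$, the first return map on $U_e(\mathcal D_{i'})$ is $U_e\hat T_{i'}U_e^{-1}$. The sequence of atoms of $\mathcal D_i$ which $U_e\xi$ visits until this return depends only on the atom containing $\xi$.
\item[(c)] No trajectory meets the domains of two initial nodes, and the trajectories which meet none of them have bounded period lengths.
\item[(d)] For each node $i$, no trajectory meets the sets $U_e(\mathcal D_{i'})$ of two arrows leaving $i$. The trajectories which meet $\mathcal D_i$ but none of these sets have bounded period lengths.
\end{enumerate}
The structure is \emph{polyhedral} if every atom is a finite union of convex polytopes. It is \emph{simple} if exactly one arrow leaves each node, this arrow is a loop, and its linear part has the form $(u,u')\mapsto(g(M)u,g(M)u')$, where $g$ is an integer polynomial and $g(\lambda)$ is a unit. The atoms of a simple structure may be arbitrary measurable sets, for example Rauzy fractals.

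The structures constructed in \cite{ABPS} for $d=2$ are both simple and polyhedral. Their scaling maps multiply by a unit, and (b) is expressed there by a substitution. A scaling map which reverses time has to be replaced by its square. For $\lambda=\sqrt3$, there are two nodes.

A \emph{skeleton} is a finite family of disjoint measurable subsets of $X$, again called atoms, such that their union satisfies (a) and the trajectories avoiding this union have bounded period lengths. Its \emph{size} is the least number which bounds $|E_j(\xi)|$ for $\xi$ in an atom and $0\le j\le\tau(\xi)$, and also for all $j$ when the trajectory of $\xi$ avoids the atoms. The size is finite by Lemma~\ref{lemtr}\,(2).

A self inducing structure provides many skeletons. The atoms of the initial nodes form one, by (a) and (c). To a path $e_1\cdots e_n$ from an initial node to a node $i$, we assign the atoms $U_{e_1}\cdots U_{e_n}(D)$, where $D$ runs through the atoms of $\mathcal D_i$. By (b) and (d), we obtain a skeleton again whenever we replace the atoms of a path by those of all its extensions by one arrow. Indeed, on each new atom the return map is a fixed composition of the affine return maps on the old atoms.

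Given a skeleton and vectors $w,\omega$, call a vertex $v=(k,z)$ \emph{stable} if either $P_wv$ and $P_{w+\omega}v$ both lie outside the atoms, or they lie in the same atom and $P_{w+\omega}v=P_wv+B^k\omega$. We always choose $w$ and $w+\omega$ such that the countably many points $P_wv$, $P_{w+\omega}v$ avoid the neglected null sets. This excludes only a null set of vectors.

\begin{lemma}\label{lemrigid}
In the setting of Section~\ref{sectmethod}, let $H=\rho$ and let $p$ be good. If, for some skeleton of size at most $\rho/10-C_0$, all vertices within distance $\rho$ of $[p,p']$ are stable, then $Z(p)=0$.
\end{lemma}

\begin{proof}
Mark the vertices $v$ for which $P_wv$ lies in an atom. Then the set of all vertices splits into \emph{pieces} for $\Phi$: cycles without marked vertices, and paths which start at a marked vertex and stop just before the next one, which we call their target. Define the pieces for $\Phi'$ in the same way, using $P_{w+\omega}$. As the starting vertex of a cycle, we choose one which is nearest to $\{p,p'\}$. By Lemma~\ref{lemconj}, a piece stays within distance $\rho/10$ of its starting vertex $v$. We compare the contributions of the pieces to $J(\Phi)$ and $J(\Phi')$.

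If $v$ is within distance $\rho/2$ of $p$ or $p'$, then $\Phi=\Phi'$ on the piece, and its vertices and its target, if any, are stable. So it is a piece for both maps, with the same contribution. If $v$ has distance greater than $\rho/4$ from $[p,p']$, then the piece contributes nothing.

Every other piece lies in $Q$. It contributes $0$ if it is a cycle, and $\psi(v^+)-\psi(v)$ if it has the target $v^+$. In the latter case, $v=(k,z)$ is stable, so it is marked for both maps. Moreover, $P_wv=B^kw+\gamma$ and $P_{w+\omega}v=B^k(w+\omega)+\gamma$ with the same $\gamma\in\Gamma$. On the atom containing these two points, let $s$ be the return time modulo $N$ and $\xi\mapsto B^s\xi+\gamma_0$ the return map. Then $v^+=(k+s,(B^s\gamma+\gamma_0)^\flat)$ for both maps.

Hence $J(\Phi')=J(\Phi)$, and Lemma~\ref{lemflux} gives $Z(p)=0$.
\end{proof}

\begin{theorem}\label{thmnoself}
Let $\theta$ be rational and $\lambda$ of degree $d\ge3$. Then $T$ has neither a simple nor a polyhedral self inducing structure.
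\end{theorem}

Together with \cite{ABPS}, this shows that, for irrational $\lambda$ and rational $\theta$, such structures exist exactly when $\lambda$ is quadratic. We prove the two statements separately. Implied constants may now depend on the structure.

\subsection{Simple structures}
Suppose that a simple structure exists. Consider one of its initial domains $\mathcal D$, with scaling map $U(\xi)=\Lambda\xi+\xi_0$ and unit $\beta=g(\lambda)$. The map $\Lambda$ is diagonalizable. Its eigenvalues are the images of $\beta$ under the $d-1$ other embeddings of $\mathbb Q(\lambda)$, each taken twice. The moduli of these $d-1$ numbers are less than $1$, and their product is $1/|\beta|$. Since $d-1\ge2$, each of them exceeds $1/|\beta|$. Thus
\begin{equation}\label{eqLambda}
|\beta|>1,\qquad|\det\Lambda|=\beta^{-2},\qquad\beta^{-n}\Lambda^{-n}\to0\quad(n\to\infty).
\end{equation}

Let us estimate the errors accumulated between two visits to $U^n(\mathcal D)$. Let $D$ be an atom of $\mathcal D$. As $\Lambda$ commutes with $B$, the return map on $U^n(D)$ has the form $\xi\mapsto B^s\xi+\gamma_n$, with $s$ independent of $n$ and
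$$
\gamma_{n+1}=\Lambda\gamma_n+(\xi_0-B^s\xi_0).
$$
The vectors $\gamma_n=T^\tau\xi-B^\tau\xi$ are bounded and lie in $\Gamma$, hence $\xi_0-B^s\xi_0\in\Gamma$. By (\ref{eqflat}), $(\Lambda\gamma)^\flat-\beta\gamma^\flat$ is the restriction to $\Gamma$ of a linear map on $\mathbb R^{2d-2}$. Therefore $|\gamma_{n+1}^\flat|\le|\beta|\,|\gamma_n^\flat|+O(1)$, and $\gamma_n^\flat=O(|\beta|^n)$. By (\ref{eqerror}), the error at the moment of return to $U^n(\mathcal D)$ is $O(|\beta|^n)$.

Any initial part of this excursion consists, by (b), of $O(1)$ complete excursions from $U^i(\mathcal D)$ for each $i<n$, followed by $O(1)$ steps of $T$. So the error is $O(|\beta|^n)$ throughout the excursion. A trajectory which meets $U^i(\mathcal D)$ but not $U^{i+1}(\mathcal D)$ closes up after $O(1)$ excursions from $U^i(\mathcal D)$, by (d). By Lemma~\ref{lemtr}\,(2), all errors along it are $O(|\beta|^i)$.

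Now let $j\to\infty$, and let $\rho$ be the power of $2$ with $q_j/2\le160N^2\rho<q_j$. Choose $\omega$ and $L$ by (\ref{eqchoice}). Then $\omega=O(1/\rho)$ and $L\le q_j/8\ll\rho$. By the estimates above, we can choose for each initial domain an exponent $n$ with $\rho\ll|\beta|^n\ll\rho$ such that the sets $U^n(D)$ together form a skeleton of size at most $\rho/10-C_0$.

If $v=(k,z)$ is not stable, then for one of these atoms we have
$$
P_wv\in U^n(D)\setminus\big(U^n(D)-B^k\omega\big)\qquad\mbox{or}\qquad P_{w+\omega}v\in U^n(D)\setminus\big(U^n(D)+B^k\omega\big).
$$
By (\ref{eqLambda}), the two sets have the measure
$$
\beta^{-2n}\,m\big(D\setminus(D\mp\Lambda^{-n}B^k\omega)\big)=o(\rho^{-2}),
$$
because $\Lambda^{-n}B^k\omega\to0$ and translation is continuous in $L^1$. Choose $w$, with $|\eta_k(w)|\le1/2$ for all $k$, such that (\ref{eqweyl}) holds at $w$ and at $w+\omega$ for the indicator functions of all these sets. Then the unstable vertices have density $o(\rho^{-2})$.

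The $\rho$-neighborhood of $[p,p']$ has area $O(\rho^2)$. Hence the points $p$ for which it contains an unstable vertex have upper density $o(1)$. By Lemma~\ref{lemrigid}, the same is true of the good points with $Z(p)\ne0$. This contradicts Lemma~\ref{lemlower} for large $j$. \qed

\subsection{Polyhedral structures}
Suppose that a polyhedral structure exists. Fix finitely many nonzero linear forms $\nu$ such that the boundary of each atom of each $\mathcal D_i$ is covered by finitely many hyperplanes parallel to their kernels. Call a path $e_1\cdots e_n$ from an initial node \emph{bad} if $\eta_k\Lambda_{e_1}\cdots\Lambda_{e_n}$ is proportional to $\nu$ for some pair $(k,\nu)$. If a path is not bad, then the boundaries of its atoms are covered by finitely many hyperplanes none of which is parallel to any $\ker\eta_k$.

We claim that two different prefixes of a path cannot be bad with the same pair $(k,\nu)$. Otherwise, let $\Lambda$ and $\Lambda\Lambda'$ be the corresponding products. Then $\eta_k\Lambda\Lambda'=\vartheta\,\eta_k\Lambda$ for some real $\vartheta$. This number is an eigenvalue of the invertible contraction $\Lambda'$, so $0<|\vartheta|<1$. The group $G=\eta_k(\Lambda\Gamma)$ is a nonzero subgroup of $\mathbb Z+\lambda\mathbb Z$, and $\vartheta G\subseteq G$. Hence $\vartheta$ is an algebraic integer. If $G$ has rank one, then $\vartheta$ is rational. If $G$ has rank two, then $\vartheta$ and $\vartheta\lambda$ lie in $\mathbb Q+\lambda\mathbb Q$, and $\vartheta$ is rational because $d\ge3$. So $\vartheta\in\mathbb Z$, which is absurd.

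Consequently, the paths all of whose prefixes are bad have bounded length. Start with the skeleton of the initial nodes, and keep replacing bad paths by their extensions. After finitely many steps, we arrive at a skeleton which involves no bad path. Fix a power $\rho\ge\rho_0$ of $2$ such that its size is at most $\rho/10-C_0$, and put $H=\rho$, $L=4\rho$, $p=-2\rho\mathbf e_1$.

Choose $w_0\in\ker\eta_0$ close to $0$ with the following two properties. No point of $B^kw_0+\Gamma$ lies on the boundary of an atom of the skeleton, for any $k$, and $\eta_k(w_0)\notin\mathbb Z+\lambda\mathbb Z$ for $k\notin\{0,N/2\}$. This is possible because only countably many proper affine subspaces of $\ker\eta_0$ are excluded; here we use $B^k\ker\eta_0=\ker\eta_{-k}$.

Take $w$ and $w+\omega$ sufficiently close to $w_0$, with $\eta_0(w)<0<\eta_0(w+\omega)$. By the first property, the finitely many vertices within distance $\rho$ of $[p,p']$ are stable. By the second property and the irrationality of $\lambda$, the only switched rows whose lines come within distance $\rho$ of $[p,p']$ are $(0,0)$ and $(N/2,0)$, with $f_0(0)=1$ and $f_{N/2}(0)=-1$. They lie on the perpendicular bisector of $[p,p']$. Thus $p$ is good, and $Z(p)$ is $1$ for odd $N$ and $2$ for even $N$. This contradicts Lemma~\ref{lemrigid}. \qed

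\medskip
\noindent{\em Remarks.}
\begin{itemize}
\item Both arguments fail for $d=2$, as they must. There $\beta^{-n}\Lambda^{-n}$ is plus or minus the identity, and $\mathbb Z+\lambda\mathbb Z$ is a ring with units of modulus less than $1$.
\item The theorem concerns structures which capture all long orbits, as is needed for Conjecture~\ref{cj}. It does not exclude a self inducing structure on a proper invariant subset of $X$, nor one which is neither simple nor polyhedral.
\end{itemize}

\section{Periodic shifts of the interval}

For $d=2$, explicit aperiodic points of $T$ are given in \cite{ABPS}. They correspond to unbounded solutions of (\ref{rec}) with a periodically shifted interval. We conclude by showing that such solutions exist in every degree.

\begin{proposition}
Let $\theta$ be rational, $\lambda$ irrational and $\varepsilon>0$. There are half-open intervals $I_k=I_{k+N}$ of length $1$, each closed either on the left or on the right and with endpoints within $\varepsilon$ of $0$ and $1$, such that some unbounded integer sequence satisfies $a_{k-1}+\lambda a_k+a_{k+1}\in I_k$ for all $k\in\mathbb Z$.
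\end{proposition}

\begin{proof}
By Proposition~\ref{propcross}, there are points $\xi_r\in X$ with $t_r(\xi_r)<\infty$ for $r=1,2,\ldots$ Pass to a convergent subsequence. Since $\Gamma$ is dense, we can write $\xi_r=w_r+\gamma$ with a fixed $\gamma\in\Gamma$ and $w_r\to w$, where $|\eta_k(w)|<\varepsilon$ for all $k$. Then $\xi_r=P_{w_r}v$ for $v=(0,\gamma^\flat)$.

After passing to a further subsequence, for each $k$ either $\eta_k(w_r)\ge\eta_k(w)$ for all $r$, or $\eta_k(w_r)<\eta_k(w)$ for all $r$. Let $I_k$ be $[-\eta_k(w),1-\eta_k(w))$ in the first case and $(-\eta_k(w),1-\eta_k(w)]$ in the second. Then $\Phi_{w_r}$ converges pointwise to the permutation
$$
\big(k,(a_{k-1},a_k)\big)\mapsto\big(k+1,(a_k,a_{k+1})\big)
$$
defined by $a_{k-1}+\lambda a_k+a_{k+1}\in I_k$. If the orbit of $v$ under this permutation were finite, it would be the orbit of $v$ under $\Phi_{w_r}$ for all large $r$. By Lemma~\ref{lemconj}, this contradicts $t_r(\xi_r)<\infty$. So the orbit is infinite, and the corresponding sequence is unbounded.
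\end{proof}

\end{document}
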